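# A short proof of Barlow's Gaussian bounds on supercritical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Barlow's two-sided Gaussian bounds for the random walk on the infinite cluster of supercritical percolation on $\mathbb Z^d$. It covers all $d\ge2$, all $p>p_c$ and the full range $t\ge S_x\vee|x-y|_1$, with a stretched exponential tail for $S_x$. We compare the cluster with the lattice through the nearest-point map, at the single scale $\sqrt t$. The lower bound comes from Nash's logarithmic functional with a moving weight. The proof needs no isoperimetry of the cluster, chemical distance estimate, Whitney covering or chaining.

## 1. Introduction

Consider bond percolation on $\mathbb Z^d$, $d\ge2$, with parameter $p>p_c$. Let $\mathcal C_\infty$ be the infinite cluster and $d_\omega$ its graph distance. On a graph with degrees $\mu(v)$, the continuous time simple random walk $Y$ has generator
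$$Lf(v)=\mu(v)^{-1}\sum_{v'\sim v}\bigl(f(v')-f(v)\bigr),$$
and its heat kernel is $P^x(Y_t=y)/\mu(y)$. We write $q_t(x,y)$ for the heat kernel of $\mathcal C_\infty$, and $|\cdot|$ for the $\ell^1$ norm.

**Theorem 1 (Barlow [B]).** *There are constants $c_i=c_i(d,p)>0$ and random variables $S_x\ge1$, $x\in\mathbb Z^d$, with*
$$\mathbb P_p(S_x\ge n)\le c_5\exp\bigl(-c_6n^{1/(8d+10)}\bigr),$$
*such that almost surely, for all $x,y\in\mathcal C_\infty$ and $t\ge S_x\vee|x-y|$,*
$$c_1t^{-d/2}e^{-c_2|x-y|^2/t}\le q_t(x,y)\le c_3t^{-d/2}e^{-c_4|x-y|^2/t}.$$
*The same holds with $d_\omega(x,y)$ in place of $|x-y|$ throughout.*

This is Theorem 1 of [B], together with the tail bound (0.5) and Proposition 6.1 there.

### Previous work

Barlow's proof has three parts.

1. Renormalization and isoperimetry, following Mathieu and Remy [MR], give volume bounds and Poincaré inequalities on all mesoscopic balls. The chemical distance estimates of Antal and Pisztora [AP] relate balls to cubes.
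2. An on-diagonal bound, Nash's entropy method and exit time estimates give the upper bound. A Whitney covering gives a weighted Poincaré inequality, and hence a near-diagonal lower bound.
3. Chaining gives the off-diagonal lower bound. When $|x-y|$ is close to $t$, the balls in the chain are so small that some balls of that size are bad. A second renormalization finds a chain that avoids them.

Several of these steps have since been reworked.

- Pete [Pe] gave a short approach to the isoperimetric profile. Armstrong and Dario [AD] obtained Sobolev inequalities on the cluster by coarsening functions over a random partition into good cubes.
- Folz [F] deduced Gaussian upper bounds from on-diagonal ones. Andres, Deuschel and Slowik [ADS] deduced them from large-scale Sobolev inequalities and moment bounds. Anchored Nash inequalities give on-diagonal bounds [ACSY].
- Barlow and Chen [BC] and Sapozhnikov [S] extended the theory to more general graphs and to correlated models. The lower bound in [S] is for $t\ge|x-y|^{1+\varepsilon}$.

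The lower bounds of [AH] for degenerate conductances also use chaining, and the homogenization results of [DG] take Barlow's upper bound as an input. I know of no earlier proof of the full lower bound that avoids step 3.

### What is new

The theorem is Barlow's, and the contribution here is the proof. It has three main simplifications.

- **One geometric condition at one scale.** We need only an averaged moment bound on the detours that the cluster takes to imitate lattice edges. It gives the two functional inequalities we use (Section 2), and it follows from the bounded differences inequality (Section 5). This replaces step 1 and the Whitney covering. It also avoids the random partition of [AD].
- **A direct upper bound.** One smoothing estimate, iterated by Jensen's inequality, gives the on-diagonal and off-diagonal bounds together (Section 3).
- **No chaining.** We slide the weight in Nash's functional along the straight segment from $x$ to $y$ (Section 4). The weight keeps width $\sqrt t$ whatever $|x-y|$ is, so small bad regions never have to be avoided. This removes step 3.

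Several ideas are borrowed. Passing to the walk in a finite box is in [MR]. Extending functions from the cluster to the lattice, at a small cost in integrability, is in [AD]. That such a cost is harmless for upper bounds is a theme of [ADS]. Section 3 combines Davies' exponential tilting [D] with Moser's iteration [Mo]. The logarithmic functional is due to Nash [N], in the form given by Fabes and Stroock [FS], and Stroock and Zheng [SZ] used it with exponential weights on the lattice. Bounding a heat kernel from below by following a space-time path goes back, in the continuum, to [LY] and [NS].

### Results used without proof

A *cube of side $n$* is a translate of $\{0,\dots,n\}^d$. Diameters are measured in $\ell^\infty$, and $B(z,r)=\{v\in\mathbb Z^d:|v-z|_\infty\le r\}$.

Call a cube $Q$ of side $n$ *good* if the open subgraph of $Q$ has a component $\Gamma(Q)$ of diameter $n$, and all its other components have diameter less than $n/4$. We use three classical facts.

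**(F1)** For $p>p_c$, a cube of side $n$ is good with probability at least $1-Ce^{-cn}$, where $c,C>0$ depend on $d$ and $p$.

This is the standard finite-volume consequence of the Grimmett–Marstrand theorem, or of planar duality when $d=2$. See [Pi, Theorem 3.1] for $d\ge3$, [PP, Theorem 5] for $d=2$, and also [G, §7.4]. It is our only percolation estimate, and it is also an input to [B].

**(F2)** (McDiarmid [McD].) Let $X$ be a function of $N$ independent variables, such that changing one variable changes $X$ by at most $b$. Then $\mathbb P(X\ge\mathbb EX+u)\le\exp(-2u^2/(Nb^2))$ for $u>0$.

**(F3)** (Sobolev embedding.) $W^{1,\gamma'}((0,1)^d)$ embeds continuously in $L^\gamma((0,1)^d)$, where
$$\gamma=\frac{2d}{d-1},\qquad\gamma'=\frac{2d}{d+1}.$$

## 2. Regular graphs

Let $R\ge1$ be an integer, and let $\Lambda$ be a cube whose side is a multiple of $R$. Divide $\Lambda$ into cubes of side $R$, called *cells*. Adjacent cells share a face, so each vertex lies in at most $2^d$ cells. Put $k=d(2d+1)$.

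**Definition.** A connected subgraph $H$ of $\Lambda$, with at least one edge, is *$(R,K)$-regular* if there are maps $\pi:\Lambda\to H$ and $r:\Lambda\to[1,R]$ such that:

- **(R1)** $\pi(v)=v$ for every vertex $v$ of $H$;
- **(R2)** for lattice neighbours $z,z'\in\Lambda$, the vertices $\pi(z)$ and $\pi(z')$ are joined by a path of $H$ inside $B(z,r(z))$;
- **(R3)** $\sum_{z\in Q}r(z)^k\le KR^d$ for every cell $Q$.

In Sections 2–4 we fix an $(R,K)$-regular graph $H$, with degrees $\mu$, generator $L$, semigroup $P_s$ and heat kernel $h_s$. Constants $c,C>0$ depend only on $d$ and $K$, and may change from line to line. Note that $H$ is finite and $1\le\mu\le2d$.

For $f:H\to\mathbb R$ and $F:\Lambda\to\mathbb R$, put
$$|\nabla f|(v)=\Bigl(\sum_{v'\sim v\text{ in }H}(f(v')-f(v))^2\Bigr)^{1/2},\qquad|\nabla F|(z)=\max_{z'\sim z\text{ in }\Lambda}|F(z')-F(z)|.$$
Norms $\|\cdot\|_\beta$ and inner products on $H$ refer to the measure $m=R^{-d}\mu$. For a real point $a$ in the convex hull of $\Lambda$, define
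$$\rho_a(z)=e^{-|z-a|/R},\qquad Z_a=\sum_{v\in H}\rho_a(v)\mu(v),\qquad\nu_a(f)=\frac1{Z_a}\sum_{v\in H}f(v)\rho_a(v)\mu(v).$$

**Lemma 2.** *For all such $a$ and all $f:H\to\mathbb R$,*
$$\|f\|_\gamma\le C\bigl(R\|\nabla f\|_2+\|f\|_2\bigr),\tag{1}$$
$$cR^d\le Z_a\le CR^d,\tag{2}$$
$$\nu_a\bigl(|f-\nu_a(f)|\bigr)\le CR\,\nu_a(|\nabla f|^2)^{1/2}.\tag{3}$$

*Proof.* Put $F=f\circ\pi$ and $w=r^{d+1/2}$, so that $w^{2d}=r^k$. For $g:H\to[0,\infty)$ and $z\in\Lambda$, let
$$g^*(z)=\Bigl(\sum_{v\in H\cap B(z,R)}\frac{g(v)^2}{(1+|v-z|_\infty)^{d+1}}\Bigr)^{1/2}.$$
By Cauchy–Schwarz, $\sum_{v\in H\cap B(z,r(z))}g(v)\le Cw(z)g^*(z)$. The paths in (R2) can be taken self-avoiding, so
$$|F|\le Cw\,|f|^*,\qquad|\nabla F|\le Cw\,|\nabla f|^*.\tag{4}$$
The function $(1+|z|_\infty)^{-d-1}$ is summable, and $\rho_a(z)\le e^d\rho_a(v)$ for $v\in B(z,R)$. Hence
$$\sum_\Lambda\rho\,(g^*)^2\le C\sum_H\rho\,g^2\qquad\text{for }\rho\equiv1\text{ and for }\rho=\rho_a.\tag{5}$$

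*Proof of (1).* For a cell $Q$, write $\|F\|_{\beta,Q}=(R^{-d}\sum_Q|F|^\beta)^{1/\beta}$. Interpolate $F$ multilinearly, rescale $Q$ to the unit cube and apply (F3). This gives
$$\|F\|_{\gamma,Q}\le C\bigl(R\|\nabla F\|_{\gamma',Q}+\|F\|_{\gamma',Q}\bigr).$$
We have $\frac1{\gamma'}=\frac1{2d}+\frac12$, and $\|w\|_{2d,Q}\le C$ by (R3). So (4) and Hölder's inequality give
$$\|F\|_{\gamma,Q}^2\le C\bigl(R^2\bigl\||\nabla f|^*\bigr\|_{2,Q}^2+\bigl\||f|^*\bigr\|_{2,Q}^2\bigr).$$
Since $F=f$ on $H$ and $\gamma\ge2$, we have $\|f\|_\gamma^2\le C\sum_Q\|F\|_{\gamma,Q}^2$. Now sum over the cells and use (5) with $\rho\equiv1$.

*Proof of (2).* Clearly $cR^d\le\sum_\Lambda\rho_a\le CR^d$, which gives the upper bound. By (R3),
$$\sum_\Lambda\rho_aw^2\le KR^d\sum_Q\max_Q\rho_a\le CR^d.$$
Cauchy–Schwarz and (5) therefore give
$$\sum_\Lambda\rho_a\,w\,g^*\le CR^{d/2}\Bigl(\sum_H\rho_a\,g^2\Bigr)^{1/2}.\tag{6}$$
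Taking $f=g=1$ in (4) and (6), we get $cR^d\le CR^{d/2}Z_a^{1/2}$. This is the lower bound.

*Proof of (3).* Let $\phi$ be a function on an integer interval containing the integer $b$. Bound $|\phi(j)-\phi(b)|$ by the sum of the absolute increments between $b$ and $j$, and exchange the order of summation. Since $\sum_{i\ge0}e^{-i/R}\le2R$, we obtain
$$\sum_je^{-|j-b|/R}|\phi(j)-\phi(b)|\le2R\sum_je^{-|j-b|/R}|\nabla\phi|(j).$$

Now let $a'\in\Lambda$ be a vertex nearest to $a$, so that $c\rho_a\le\rho_{a'}\le C\rho_a$. Let $X,X'$ be independent points of $\Lambda$ with law proportional to $\rho_{a'}$. This law is a product measure. Change $X$ into $X'$ one coordinate at a time, and apply the one-dimensional bound conditionally on the other coordinates. This gives
$$E|F(X)-F(X')|\le4dR\,E|\nabla F|(X).$$
By (2), the probability measure $\nu_a$ is at most $C$ times the law of $X$. Using (R1), we get
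$$\nu_a\bigl(|f-\nu_a(f)|\bigr)\le C\,E|F(X)-F(X')|\le CR^{1-d}\sum_\Lambda\rho_a|\nabla F|.$$
Now apply (4), then (6) with $g=|\nabla f|$, and then (2). ∎

## 3. The upper bound

**Proposition 3.** *Let $\psi:H\to\mathbb R$ change by at most $1$ along each edge of $H$. For $R^2/32\le t\le R^2$, $0\le\theta\le1$ and $x,y\in H$,*
$$h_t(x,y)\le CR^{-d}\exp\bigl(C_0\theta^2R^2-\theta(\psi(y)-\psi(x))\bigr),$$
*where $C_0=C_0(d,K)\ge1$.*

*Proof.* For real $\theta$, consider the semigroup
$$T_s^\theta f(v)=e^{\theta\psi(v)}P_s(e^{-\theta\psi}f)(v)=E^v\bigl[e^{\theta(\psi(v)-\psi(Y_s))}f(Y_s)\bigr].$$
Its adjoint is $T_s^{-\theta}$. It preserves positivity, so its norms can be tested on $f\ge0$.

*Step 1: an $L^2$ bound.* Summing over the edges of $H$,
$$\begin{aligned}\langle f,e^{\theta\psi}L(e^{-\theta\psi}f)\rangle&=R^{-d}\sum_{\{v,v'\}}\Bigl[2\cosh\bigl(\theta(\psi(v)-\psi(v'))\bigr)f(v)f(v')-f(v)^2-f(v')^2\Bigr]\\&\le(\cosh\theta-1)\|f\|_2^2.\end{aligned}$$
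For $|\theta|\le2$ we have $\cosh\theta-1\le\theta^2$, and therefore
$$\|T_s^\theta\|_{2\to2}\le e^{\theta^2s}.\tag{7}$$

*Step 2: a gain of integrability.* Let $0<s\le R^2$. By the spectral theorem,
$$\|\nabla P_sf\|_2^2\le4d\,\langle P_sf,-LP_sf\rangle\le Cs^{-1}\|f\|_2^2.$$
So (1) gives $\|P_sf\|_\gamma\le CRs^{-1/2}\|f\|_2$.

Define $\kappa>1$ by $\frac1\kappa=\frac1\gamma+\frac12$. By Cauchy–Schwarz, $(T_s^\theta f)^2\le(P_sf)(T_s^{2\theta}f)$ pointwise. For $|\theta|\le1$, Hölder's inequality and (7) give
$$\|T_s^\theta f\|_{2\kappa}^2\le\|P_sf\|_\gamma\,\|T_s^{2\theta}f\|_2\le CRs^{-1/2}e^{4\theta^2s}\|f\|_2^2.$$
By Jensen's inequality, $(T_s^\theta f)^\beta\le T_s^{\beta\theta}(f^\beta)$ for $\beta\ge1$. Applying the last display to $f^\beta$ and $\beta\theta$, we get
$$\|T_s^\theta\|_{2\beta\to2\kappa\beta}\le\bigl(CRs^{-1/2}\bigr)^{1/(2\beta)}e^{2\beta\theta^2s}\qquad\text{if }\beta\ge1\text{ and }\beta|\theta|\le1.\tag{8}$$

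*Step 3: iteration.* Let $0<|\theta|\le1$, and let $n$ be the least integer with $\kappa^n|\theta|>1$. Put
$$s_j=\tfrac12(1-\kappa^{-2})\kappa^{-2j}\,t,\qquad\sigma=\sum_{j=0}^{n-1}s_j\le t/2.$$
Use (8) with $\beta=\kappa^j$ and $s=s_j$, for $j=0,\dots,n-1$. This gives
$$\|T_\sigma^\theta\|_{2\to2\kappa^n}\le\prod_{j=0}^{n-1}(C\kappa^j)^{1/(2\kappa^j)}\exp(\kappa^{-j}\theta^2t)\le Ce^{C\theta^2R^2}.$$
Every vertex has $m$-mass at least $R^{-d}$, so $\|g\|_\infty\le R^{d/(2\kappa^n)}\|g\|_{2\kappa^n}$ for all $g$. Moreover,
$$R^{d/(2\kappa^n)}\le e^{d|\theta|R}\le e^{d(1+\theta^2R^2)}.$$
Hence $\|T_\sigma^\theta\|_{2\to\infty}\le Ce^{C\theta^2R^2}$. This also holds for $-\theta$, so by duality $\|T_\sigma^\theta\|_{1\to2}$ obeys the same bound. Writing $T_t^\theta=T_\sigma^\theta T_{t-2\sigma}^\theta T_\sigma^\theta$ and using (7), we conclude that
$$\|T_t^\theta\|_{1\to\infty}\le Ce^{C_0\theta^2R^2}.$$
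The left side is the maximum over $x,y$ of $R^dh_t(x,y)e^{\theta(\psi(y)-\psi(x))}$. The case $\theta=0$ follows by continuity. ∎

## 4. The lower bound

**Proposition 4.** *For $R^2/4\le t\le R^2$ and all $x,y\in H$,*
$$h_t(x,y)\ge cR^{-d}\exp\bigl(-C|x-y|^2/t\bigr).$$

*Proof.* For $s>0$, put $u_s=R^dh_s(x,\cdot)$. This function is positive because $H$ is connected. Define
$$f_s=\log u_s,\qquad G(s,a)=\nu_a(f_s),\qquad A(s,a)=\nu_a\bigl(|f_s-G(s,a)|\bigr).$$

*Step 1: the time derivative.* We claim that for all $s>0$ and all $a$,
$$\partial_sG\ge\frac{cA^2-C}{R^2}.\tag{9}$$
For an edge $\{v,v'\}$ of $H$, put $\delta=f_s(v')-f_s(v)$. Write $\rho_a(v)=\bar\rho e^{\eta}$ and $\rho_a(v')=\bar\rho e^{-\eta}$, so that $|\eta|\le1/(2R)$. Since $\partial_sf_s=Lu_s/u_s$,
$$\begin{aligned}Z_a\,\partial_sG&=\sum_{\{v,v'\}}\bigl[\rho_a(v)(e^\delta-1)+\rho_a(v')(e^{-\delta}-1)\bigr]\\&=\sum_{\{v,v'\}}2\bar\rho\,\bigl[\cosh(\delta+\eta)-\cosh\eta\bigr].\end{aligned}$$
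Now
$$2\bigl[\cosh(\delta+\eta)-\cosh\eta\bigr]\ge(\delta+\eta)^2-2\eta^2\ge\tfrac12\delta^2-3\eta^2.$$
Hence $\partial_sG\ge c\,\nu_a(|\nabla f_s|^2)-CR^{-2}$, and (3) gives (9).

*Step 2: keep the weight at $x$.* We show that
$$G(t/4,x)\ge-C.\tag{10}$$
Let $s\in[t/8,t/4]$, and write $g(s)=G(s,x)$ and $A=A(s,x)$. Proposition 3, with $\psi=|x-\cdot|$ and $\theta=1/R$, gives $u_s(v)\le Ce^{-|v-x|/R}$. In particular $u_s\le C$ and $E^x|Y_s-x|\le CR$. By (2) and Jensen's inequality,
$$\nu_x(u_s)=R^dZ_x^{-1}\,E^xe^{-|Y_s-x|/R}\ge c.$$
Since $u_s\le C$ and $u\log u\ge-1$ for all $u>0$,
$$CA\ge\nu_x\bigl(u_s(f_s-g)\bigr)\ge-1-g\,\nu_x(u_s).$$
Thus $-g\le C(1+A)$. By (9), there is a constant $C_1>0$ such that
$$g'\ge cg^2/R^2\qquad\text{whenever }g\le-C_1.$$
If $g(t/4)\ge-C_1$, then (10) holds. Otherwise $g<-C_1$ on all of $[t/8,t/4]$, because $g$ cannot cross the level $-C_1$ downwards. On this interval we then have $(1/|g|)'=g'/g^2\ge c/R^2$. So $1/|g(t/4)|\ge ct/(8R^2)$, which again gives (10).

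*Step 3: slide the weight to $y$.* For $s\in[t/4,t/2]$, let $a(s)$ move along the segment from $x$ to $y$ at constant speed $V=4|x-y|/t$. The function $s\mapsto G(s,a(s))$ is continuous and piecewise smooth. Except at finitely many times, $\lambda(v)=\frac d{ds}\log\rho_{a(s)}(v)$ exists for all $v\in H$, and $|\lambda|\le V/R$. Differentiating the quotient that defines $\nu_{a(s)}$ and using (9), we get
$$\begin{aligned}\frac d{ds}G(s,a(s))&=\partial_sG+\nu_{a(s)}\bigl(\lambda\,(f_s-G)\bigr)\\&\ge\frac{cA^2-C}{R^2}-\frac{VA}R\ \ge\ -\frac C{R^2}-CV^2.\end{aligned}$$
Integrating and using (10),
$$\nu_y\bigl(\log R^dh_{t/2}(x,\cdot)\bigr)=G(t/2,y)\ge-C-C|x-y|^2/t.\tag{11}$$

*Step 4: conclusion.* Put $u=R^dh_{t/2}(x,\cdot)$ and $\tilde u=R^dh_{t/2}(y,\cdot)$. We use the semigroup property and symmetry, then $\rho_y\le1$ and (2), and then Jensen's inequality:
$$R^dh_t(x,y)=R^{-d}\sum_{H}u\,\tilde u\,\mu\ge c\,\nu_y(u\tilde u)\ge c\exp\bigl(\nu_y(\log u)+\nu_y(\log\tilde u)\bigr).$$
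Now apply (11) to the pairs $(x,y)$ and $(y,y)$. ∎

## 5. The cluster is regular

From now on constants depend only on $d$ and $p$. Put $\alpha=1/(4d+5)$.

**Lemma 5.** *There is $K=K(d,p)$ with the following property. For every $x\in\mathbb Z^d$ and every sufficiently large integer $R$, there is an event $E(x,R)$ of probability at least $1-Ce^{-cR^\alpha}$ on which the cube $\Lambda=B(x,R^3)$ is good and $H=\Gamma(\Lambda)$ is $(R,K)$-regular.*

*Proof.* Put $M=\lceil R^\alpha\rceil$, and take $R$ so large that $2\le M\le R/8$. For $z\in\Lambda$, let $\ell(z)$ be the least integer $n\ge2$ such that every cube that contains $z$ and has side in $[n,M)$ is good. Then $\ell(z)\le M$, and $\ell(z)$ depends only on the edges in $B(z,M)$. Put $r(z)=8\ell(z)\le R$.

By (F1), for $n\ge2$,
$$\mathbb P_p(\ell(z)>n)\le\sum_{j\ge n}(j+1)^d\,Ce^{-cj}.$$
So $\mathbb E_p[r(z)^k]\le K_0$, where $K_0$ does not depend on $R$. Put $K=2^dK_0+1$. Let $E(x,R)$ be the event that (R3) holds and every cube in $\Lambda$ of side at least $M$ is good.

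*The probability of $E(x,R)$.* By (F1), the second requirement fails with probability at most $CR^{3(d+1)}e^{-cM}$.

For a cell $Q$, the sum $\sum_Qr^k$ has mean at most $(K-1)R^d$. It depends on at most $CR^d$ edges, and changing one edge changes it by at most $CM^{d+k}$. Since $2(d+k)=4d(d+1)$, (F2) gives
$$\mathbb P_p\Bigl(\sum_Qr^k>KR^d\Bigr)\le\exp\bigl(-cR^dM^{-4d(d+1)}\bigr)\le\exp(-cR^{d\alpha}).$$
There are $(2R^2)^d$ cells, so a union bound gives the stated probability.

*Regularity on $E(x,R)$.* Suppose that $Q\subset Q'$ are good cubes of sides $n\ge1$ and $n+1$. Then $\Gamma(Q)\subset\Gamma(Q')$, because $n\ge(n+1)/4$.

Fix $z\in\Lambda$ and write $\ell=\ell(z)$. Every cube $Q$ of side at least $\ell$ with $z\in Q\subset\Lambda$ is good. Such a cube can be enlarged to $\Lambda$ by increasing its side one unit at a time. Therefore
$$\Gamma(Q)\subset H\qquad\text{whenever }z\in Q\subset\Lambda\text{ and }Q\text{ has side at least }\ell.\tag{12}$$

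Let $\pi$ send each point of $\Lambda$ to an $\ell^\infty$-nearest vertex of $H$. Then (R1) holds, and it remains to check (R2). Applying (12) to a cube of side $\ell$ gives $|\pi(z)-z|_\infty\le\ell$. For a neighbour $z'\in\Lambda$ of $z$, it follows that $|\pi(z')-z'|_\infty\le\ell+1$. Since $\ell\ge2$, both $\pi(z)$ and $\pi(z')$ lie in $B(z,2\ell)$.

Choose a cube $Q\subset\Lambda$ of side $8\ell$ that contains $\Lambda\cap B(z,4\ell)$. The graph $H$ is connected and has diameter $2R^3>8\ell$. So from each of $\pi(z)$ and $\pi(z')$ we can follow a path of $H$ until it first reaches $\ell^\infty$-distance $4\ell$ from $z$. These two paths lie in $Q$ and have diameter at least $2\ell$, a quarter of the side of $Q$. As $Q$ is good, both lie in $\Gamma(Q)$.

Thus $\pi(z)$ and $\pi(z')$ are joined within $\Gamma(Q)$. This graph lies in $H$ by (12), and in $B(z,8\ell)$ because $z\in Q$. This proves (R2). ∎

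## 6. Proof of Theorem 1

Let $R_0=R_0(d,p)\ge2$ be an integer large enough for Lemma 5 and for the last step below. Put
$$S_x=1+\sup\bigl(\{R_0^2\}\cup\{R^2:R>R_0,\ E(x,R)\text{ fails}\}\bigr).$$
Summing the failure probabilities in Lemma 5 gives $\mathbb P_p(S_x\ge n)\le C\exp(-cn^{\alpha/2})$. This is the stated tail bound. In particular, almost surely all the $S_x$ are finite.

Let $x,y\in\mathcal C_\infty$. Let $\psi$ be either $|x-\cdot|$ or $d_\omega(x,\cdot)$, and put $D=\psi(y)\ge|x-y|$. Suppose that $t\ge S_x\vee D$, and put $R=\lceil\sqrt t\,\rceil$. Then $R^2/4\le t\le R^2$. Since $R^2\ge S_x$, we have $R>R_0$ and $E(x,R)$ holds. Let $\Lambda$ and $H$ be as in Lemma 5.

Both $x$ and $y$ are joined to the boundary of $\Lambda$ by open paths in $\Lambda$. These paths have diameter at least $R^3-R^2\ge R^3/2$, a quarter of the side of $\Lambda$. Hence $x,y\in H$, and $H\subset\mathcal C_\infty$.

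Apply Proposition 4, and Proposition 3 with $\theta=D/(2C_0R^2)\le1$. They give
$$ct^{-d/2}e^{-CD^2/t}\le h_t(x,y)\le Ct^{-d/2}e^{-cD^2/t}.\tag{13}$$

The walks on $H$ and on $\mathcal C_\infty$ started at $x$ can be coupled to agree until they reach the boundary of $\Lambda$. This takes at least $R^3$ jumps. The number $N$ of jumps by time $t$ is Poisson with mean $t$, and $y$ has the same degree in both graphs. Therefore
$$|q_t(x,y)-h_t(x,y)|\le P(N\ge R^3)\le e^{-R^3}E[e^N]\le e^{2R^2-R^3}.$$
On the other hand, $D\le t\le R^2$, so (13) gives $h_t(x,y)\ge cR^{-d}e^{-CR^2}$. If $R_0$ is large enough, it follows that
$$\tfrac12h_t(x,y)\le q_t(x,y)\le\tfrac32h_t(x,y).$$
So (13) holds for $q_t$, with different constants. ∎
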